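\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\SU}{\overline{MSU}}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Smoothings and Chern Numbers]{The Todd Genus, Smoothings of Isolated Singularities and Chern Numbers}
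\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the Chern numbers of the Milnor fibre of an isolated singularity can depend on the smoothing. In every dimension, the differences between two smoothings of one singularity fill out the kernel of the Todd genus in complex cobordism. For Gorenstein singularities, the only further invariant Chern numbers are those divisible by $c_1$.
\end{abstract}

\maketitle

\section{Introduction}

A singular point can often be smoothed in more than one way. An invariant of manifolds, evaluated on the Milnor fibre, is then an invariant of the smoothing, and a basic problem is to decide when it belongs to the singularity itself (see the introduction to \cite{Gr}). We solve this problem for Chern numbers.

The local form of a Chern number is the index of a collection of $1$-forms. Ebeling and Gusein-Zade \cite{EG1} defined this index on an isolated complete intersection singularity (ICIS); it counts the special points of the collection on the Milnor fibre. For an arbitrary germ they introduced the local Chern obstruction \cite{EG2}, which Gaffney and Grulha \cite{GG} computed by multiplicities of pairs of modules. On any smoothing, the index is the Chern obstruction plus the index of a generic linear collection. The first term depends only on the germ and the forms. The second depends on the smoothing, and it governs whether the index extends beyond complete intersections.

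For surfaces the picture is classical. Pinkham \cite{P} showed that the cone over the rational normal quartic has two smoothings with different Milnor fibres. The work of Laufer, Durfee, Wahl and Steenbrink \cite{La,Du,Wa,St} shows that $c_1^2+c_2$ is nevertheless independent of the smoothing. For Gorenstein surfaces so is the Milnor number, which is given by Laufer's formula; see \cite{Se} for a survey. Looijenga \cite{Lo} applied the Riemann--Roch theorem to smoothings in all dimensions. Among threefolds, the cone over the del Pezzo surface of degree six is Gorenstein and has two different Milnor fibres \cite{Al}. To our knowledge, it was not known in higher dimensions whether there are invariants other than those supplied by Riemann--Roch and by the canonical class.

We show that there are none. Two Milnor fibres $M,M'$ of an $n$-dimensional isolated singularity have the same boundary, and gluing them gives a complex cobordism class $\delta(M,M')\in MU_{2n}$. Its Todd genus is zero. Our main result, Theorem \ref{main}, is the converse: \emph{every class of Todd genus zero is the difference of two Milnor fibres of a normal Cohen--Macaulay isolated singularity, and any finite set of such classes is realized by a single singularity.} The statement holds over the integers, so it also excludes further congruences.

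For Gorenstein singularities the class $\delta(M,M')$ must in addition contain an $SU$-manifold. We prove that this is the only new condition (Theorem \ref{gor}), except that for $n=8,12,16,\dots$ we realize the classes only up to a factor of $2$. In every dimension it follows that a Chern number is independent of the smoothing for all Gorenstein singularities exactly when it is a multiple of the Todd polynomial modulo $c_1$ (Corollary \ref{index}). There is also a consequence for smooth projective varieties: up to a scalar, $\chi(\OO)$ is the only Chern number of an arithmetically Cohen--Macaulay variety that is determined by a hyperplane section (Theorem \ref{hyp}).

These results are counterparts, for smoothings, of Totaro's theorem \cite{T} that the Chern numbers compatible with small resolutions come from the elliptic genus. The answer is also suggested by \cite{HJNTY}, where finite flat schemes are shown to represent effective algebraic $K$-theory, whereas finite local complete intersections represent algebraic cobordism. The degenerations used there are non-reduced everywhere. The difficulty in our problem is to concentrate the singularities at one normal point.

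In section two we recall the index of a collection, prove the necessary conditions, and show how to combine several singularities into one.

Section three contains the main construction, which turns a resolution into a smoothing. Given a resolution of an isolated rational singularity $Y$, we produce a Cohen--Macaulay singularity which deforms to $Y$ and which has a smoothing with the Chern numbers of the resolution (Theorem \ref{constr}). We use Jouanolou's affine torsor \cite{J} to remove the exceptional set, and Kempf's method \cite{K} of pushing down Koszul complexes to obtain flatness. When the exceptional set is a line, the result is a divisor on the cone over a scroll, as in Pinkham's example and in the work of Stevens \cite{Sv}.

In section four we check that toric modifications of a smooth point supply enough cobordism classes. In section five we prove the main theorems, specialize them to low dimensions, and give an explicit example in each dimension.

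\section{Milnor fibres and indices of collections of 1-forms}

Throughout, $n\ge2$. An \emph{isolated singularity} is a reduced complex germ $(X,0)$ of pure dimension $n$ with $X\setminus\{0\}$ smooth. If it is Cohen--Macaulay then it is normal. We use the standard facts about complex cobordism \cite{Sto}. In particular a class in $MU_{2n}$ is determined by its Chern numbers. We write $I_{2n}$ for the kernel of the Todd genus $\Td\colon MU_{2n}\to\mathbb Z$, and $\SU_{2n}$ for the image of $MSU_{2n}$ in $MU_{2n}$. The dualizing sheaf of a space $Z$ is denoted $K_Z$.

Embed $X$ in $\C^N$, let $B$ be a closed Milnor ball and let $L=X\cap\partial B$. Any deformation of $X$ can be embedded in $\C^N$ over its base. By a nearby fibre we mean the part $X_t$ of the fibre which lies in $B$, for $t$ small. Ehresmann's theorem identifies $\partial X_t$ with $L$ as a stably complex manifold, uniquely up to isotopy. A \emph{smoothing} is a deformation over $(\C,0)$ with $X_t$ smooth for $t\neq0$, and this $X_t$ is a \emph{Milnor fibre} of $X$.

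\begin{definition}
A \emph{filling} of $L$ is a compact stably complex manifold with boundary $L$. For two fillings we put $\delta(F,F')=[F\cup_L(-F')]\in MU_{2n}$.
\end{definition}

Cutting and pasting gives the following familiar properties.
\begin{enumerate}
\item[(a)] $\delta(F,F')+\delta(F',F'')=\delta(F,F'')$, and $\delta(F,F')=0$ if $F$ and $F'$ are cobordant relative to the boundary.
\item[(b)] If $F$ is obtained from $F'$ by replacing disjoint interior pieces $F_i'$ by fillings $F_i$ of their boundaries, then $\delta(F,F')=\sum\delta(F_i,F_i')$. For closed manifolds the left side is $[F]-[F']$.
\end{enumerate}

Let $\mathbf k=(k_1,\dots,k_p)$ be a partition of $n$ and let $c_{\mathbf k}=c_{k_1}\cdots c_{k_p}$. A \emph{collection} $\omega$ of type $\mathbf k$ consists of $p$ groups of $1$-forms on $(\C^N,0)$, the $i$-th group having $n-k_i+1$ members. A point of an $n$-dimensional submanifold is \emph{special} if each group is linearly dependent on the tangent space there. Suppose $\omega$ has no special point on $X\cap B\setminus\{0\}$. For a Milnor fibre $M$, let $\ind_M(\omega)$ be the number of special points on $M$ of a generic perturbation of $\omega$, counted with signs. For an ICIS this is the index of \cite{EG1}. The cotangent bundles of two Milnor fibres glue along $L$, together with the sections given by $\omega$. Hence
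\begin{equation}\label{ind}
\ind_M(\omega)-\ind_{M'}(\omega)=(-1)^n\,c_{\mathbf k}\bigl(\delta(M,M')\bigr).
\end{equation}
If $l$ is a generic linear collection, then $\ind_M(\omega)-\ind_M(l)$ is the Chern obstruction $Ch_{X,0}(\omega)$ of \cite{EG2,GG}. Indeed $Ch_{X,0}(l)=0$, so both numbers count the special points of a homotopy from $l$ to $\omega$ over $L$.

The necessary conditions in the next proposition are essentially known \cite{Wa,Lo}.

\begin{Prop}\label{nec}
If $M,M'$ are Milnor fibres of an isolated singularity $X$, then $\delta(M,M')\in I_{2n}$. If $X$ is Gorenstein, then also $\delta(M,M')\in\SU_{2n}$.
\end{Prop}

\begin{proof}
By \cite[Appendix]{Lo}, every smoothing of an isolated singularity is the germ at a point $z$ of a flat projective family $Z_t$ which is smooth along $Z_0\setminus\{z\}$. Apply this to the smoothing that gives $M$. Fix a resolution $\widetilde X$ of $X\cap B$ which is an isomorphism off the origin. Gluing it into $Z_0$ gives a compact complex manifold $\widetilde Z_0$. By (b), Riemann--Roch and flatness,
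$$\Td\delta(M,\widetilde X)=\chi(\OO_{Z_t})-\chi(\OO_{\widetilde Z_0})=\chi(\OO_{Z_0})-\chi(\OO_{\widetilde Z_0}).$$
By the Leray spectral sequence the right side depends only on $\widetilde X\to X$. So it is the same for $M'$, and (a) gives the first claim.

If $X$ is Gorenstein, a generator of $K_X$ lifts to a generator of the relative dualizing sheaf of each smoothing. The resulting trivializations of $K_M$ and $K_{M'}$ are homotopic on $L$. Thus the glued manifold has $c_1=0$.
\end{proof}

To combine singularities we use openness of versality (\cite{Fl}; see \cite[\S1.3]{Gr}). It says that a small representative of the semiuniversal deformation of an isolated singularity induces, at each point of the base, a versal deformation of the multigerm of the fibre at its singular points.

\begin{Prop}\label{comb}
Let $\mathcal C$ be the class of Cohen--Macaulay, or the class of Gorenstein, isolated singularities of dimension $n$. Let $\alpha_1,\dots,\alpha_k$ lie in the subgroup of $MU_{2n}$ generated by the classes $\delta(M,M')$ coming from members of $\mathcal C$. Then one member of $\mathcal C$ has Milnor fibres $M_0,\dots,M_k$ with $\delta(M_j,M_0)=\alpha_j$ for $1\le j\le k$.
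\end{Prop}

\begin{proof}
Interchanging two Milnor fibres changes the sign of $\delta$. So there are singular germs $S_1,\dots,S_r$ in $\mathcal C$ with $r\ge2$, Milnor fibres $F_i,F_i'$ of $S_i$, and sets of indices $A_j$ such that $\alpha_j=\sum_{i\in A_j}\delta(F_i,F_i')$.

Let $\Pi=S_1\times\dots\times S_r\subset\C^N$. Let $\Pi_J$ be the set of points whose $i$-th entry is $0$ exactly when $i\in J$. This is a manifold of dimension $(r-|J|)n$. Take a general linear map $\ell\colon\C^N\to\C^{(r-1)n}$ and put $X=\Pi\cap\ker\ell$. Off the origin, $\ker\ell$ is transverse to all the $\Pi_J$. Hence near the origin $X\setminus\{0\}$ lies in $\Pi_\emptyset$ and is smooth of dimension $n$. As $\Pi$ is Cohen--Macaulay, $\ell|_\Pi$ is a flat deformation of $X$, and $X\in\mathcal C$.

The restriction of $\ell$ to the closure of $\Pi_{\{i\}}$ is a finite map between germs of the same dimension, so it is onto. Therefore a general nearby fibre $X_c$ meets every $\Pi_{\{i\}}$, does so transversally, and is smooth elsewhere. At a point of $\Pi_{\{i\}}$ the germ of $\Pi$ is $S_i\times\C^{(r-1)n}$, so by the implicit function theorem the germ of $X_c$ is $S_i$. Mark one such point for each $i$.

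Let $\Lambda$ be the base of the semiuniversal deformation of $X$, taken so small that openness of versality applies and every irreducible component contains $0$. Some fibre over $\Lambda$ has the same singular points as $X_c$. By versality, any choice of smoothings of these points is realized by a smooth fibre $X_\lambda$. This fibre is isomorphic, as a filling, to a Milnor fibre of $X$. Indeed, on a component of $\Lambda$ through $\lambda$ the singular fibres lie over a proper analytic subset. Its complement is connected and contains a punctured arc through $0$.

To obtain $M_0$, choose $F_i'$ at every singular point of type $S_i$. To obtain $M_j$, change this choice to $F_i$ at the marked points with $i\in A_j$. Now apply (b).
\end{proof}

\section{From resolutions to smoothings}

We shall construct one section of a vector bundle and deform its zero scheme in two ways. The first deformation removes the exceptional set of a given resolution. The second reproduces a neighbourhood of that set.

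\subsection*{Setup}
Let $Y$ be an affine variety of dimension $n$ which is smooth away from a point $y$ and has at worst a rational singularity at $y$. Every isolated rational singularity has such a representative \cite{Ar}. Let $f\colon\tY\to Y$ be a projective resolution which is an isomorphism over $Y\setminus\{y\}$. The set $P=f^{-1}(y)$ is compact and connected, and $\dim P\le n-1$.

Choose $g\colon\tY\to\PP^m$ such that $(f,g)$ is a closed embedding and, with $\OO(1)=g^*\OO_{\PP^m}(1)$,
\begin{equation}\label{van}
H^i(\tY,\OO(j))=H^i(\tY,K_{\tY}(j))=0\qquad(i>0,\ j\ge0).
\end{equation}
For $j=0$ this holds by rationality and the Grauert--Riemenschneider theorem. For $j>0$ it holds once $\OO(1)$ is sufficiently ample. Put $\Omega=g^*\Omega^1_{\PP^m}$, a bundle of rank $m$. We use the same symbol for a bundle on $\tY$ and for its pullbacks.

Viewing $g(p)$ as a line in $\C^{m+1}$, let
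$$\W=\{(p,A)\in\tY\times\End(\C^{m+1}) : \operatorname{im}A\subset g(p)\}.$$
This is the total space of $\OO(-1)^{\oplus(m+1)}$. The trace of $A$ is a submersion $u\colon\W\to\C$, and we put $W_t=u^{-1}(t)$. The fibre $W_0$ is the total space of $\Omega$. So $\Omega$ has a tautological section $\tau$ on $W_0$.

We regard $P$ as a subset of the zero section, and let $\J\subset\OO_\W$ be its ideal. The projective map $\W\to Y\times\End(\C^{m+1})$ has fibre $P$ over $(y,0)$. Over the complement of this point it is a closed embedding, because a non-zero $A$ determines $g(p)$. Choose generators of the algebra $\Gamma(\W,\OO)$ which vanish on $P$. They define a projective map
$$\varphi\colon\W\to\C^q,\qquad\varphi^{-1}(0)=P,$$
which is a closed embedding over $\C^q\setminus\{0\}$. In particular $W_t$ is affine for $t\ne0$.

\begin{lem}\label{kos}
Let $W$ be $\W\times\C^b$ or $W_0\times\C^b$. Let $Z\subset W$ be the zero scheme of an algebraic section of $\Omega$, and assume it has codimension $m$. Then $H^i(Z,\OO_Z)=0$ for $i>0$. The scheme-theoretic image of $Z$ in $\C^q\times\C^b$ is $\Spec\Gamma(Z,\OO_Z)$, and it is Cohen--Macaulay.
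\end{lem}

\begin{proof}
Let $G$ be $\OO_{\tY}$ or $K_{\tY}$. The Euler sequence gives exact sequences
$$0\to\Lambda^{p-1}\Omega^*\to\OO(p)^{\oplus\binom{m+1}{p}}\to\Lambda^p\Omega^*\to0.$$
By \eqref{van} and induction on $p$, the bundles $G\otimes\Lambda^p\Omega^*(j)$ with $j\ge0$ have no higher cohomology on $\tY$. The direct image of $\OO_\W$ on $\tY$ is a sum of such $\OO(j)$, so $G\otimes\Lambda^p\Omega^*$ has no higher cohomology on $\W$. The same follows on the principal divisor $W_0$, hence on $W$. Also, functions on $W_0$ extend to $\W$.

Since $K_\W=K_{\tY}(m+1)$ and $\det\Omega=\OO(-m-1)$, adjunction shows that $K_Z$ is the pullback of $K_{\tY}$. The Koszul complex therefore gives finite left resolutions of $\OO_Z$, of $K_Z$ and of the ideal of $Z$ by bundles without higher cohomology. So these three sheaves have no higher cohomology. In particular $\Gamma(W,\OO)\to\Gamma(Z,\OO)$ is onto, which identifies the image $\overline Z$ of $Z$.

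The projective map $\pi\colon Z\to\overline Z$ satisfies $R\pi_*\OO_Z=\OO_{\overline Z}$. By Grothendieck duality the dualizing complex of $\overline Z$ is $R\pi_*K_Z[\dim Z]$. This is concentrated in one degree, so $\overline Z$ is Cohen--Macaulay.
\end{proof}

Let $s$ be a holomorphic section of $\J^2\Omega$ on a neighbourhood of $P$ in $\W$. It defines two families of zero schemes,
$$Z^1_t=\{s=0\}\cap W_t,\qquad Z^2_t=\{s+t\tau=0\}\subset W_0,$$
with the same special fibre $Z_0$.

\begin{definition}
The section $s$ is \emph{admissible} if there is a neighbourhood $U$ of $P$ such that $(U\setminus P)\cap Z^i_t$ is smooth of dimension $n$ for $i=1,2$ and all small $t$, including $t=0$.
\end{definition}

\begin{Prop}\label{cob}
Let $s$ be admissible, let $B\subset\C^q$ be a small closed ball, and then let $t\neq0$ be small.
\begin{enumerate}
\item The projection to $\tY$ maps a neighbourhood of $P$ in $Z^2_t$ biholomorphically onto a neighbourhood of $P$ in $\tY$.
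\item The manifolds $Z^1_t\cap\varphi^{-1}(B)$ and $Z^2_t\cap\varphi^{-1}(B)$ are fillings of $Z_0\cap\varphi^{-1}(\partial B)$, and they are cobordant relative to the boundary.
\end{enumerate}
\end{Prop}

\begin{proof}
The section $s$ and its first derivatives vanish on $P$. So $s+t\tau$ vanishes on $P$, and there its derivative along the fibres of $W_0\to\tY$ is $t$ times the identity. Hence $Z^2_t\to\tY$ is a local isomorphism at each point of $P$. It is injective on the compact set $P$, and therefore on a neighbourhood of $P$. This proves (1).

For small $B$, the sphere $\partial B$ is transverse to $\varphi(W_0)$ and to $\varphi(Z_0)$. By Ehresmann's theorem the compact manifolds with boundary $W_t\cap\varphi^{-1}(B)$ form a trivial family for small $t$. Now move from $s|_{W_t}$ to $s|_{W_0}$ by letting the parameter go to $0$, and then from $s|_{W_0}$ to $s+t\tau$ linearly. This is a path of sections of $\Omega$. It is transverse to the zero section at both ends, and near the boundary at all times. Perturb it to be transverse everywhere, keeping it fixed on those parts. Its zero set is then a cobordism relative to the boundary. The normal bundle of this zero set is $\Omega$, so it has a stably complex structure which extends the complex structures of the two ends.
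\end{proof}

\begin{theorem}\label{constr}
In the above setup there is a normal Cohen--Macaulay isolated singularity $(X,0)$ of dimension $n$, with two deformations over $(\C,0)$, such that:
\begin{enumerate}
\item the first is a smoothing, with Milnor fibre $M$;
\item the nearby fibre of the second has a point at which it is isomorphic to $(Y,y)$, and is smooth elsewhere;
\item if $F$ is obtained from this fibre by modifying that point by $f$, then $\delta(M,F)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The sheaf $\varphi_*(\J^2\Omega)$ is coherent on $\C^q$. So there is a finite-dimensional space $\Sigma\subset\Gamma(\W,\J^2\Omega)$ which generates $\Omega$ on $\W\setminus P$. Take a general $s\in\Sigma$. Let $\ZZ^1\subset\W$ and $\ZZ^2\subset W_0\times\C$ be the total spaces of the two families, the parameter on $\ZZ^1$ being $t=u$. By Bertini's theorem $Z_0\setminus P$ is smooth of dimension $n$, while $\ZZ^1\setminus P$ and $\ZZ^2\setminus(P\times\C)$ are smooth of dimension $n+1$. By generic smoothness, $s$ is admissible.

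Since $\dim P\le n-1$, the schemes $\ZZ^i$, and $Z^i_t$ for small $t$, have the expected dimension. So Lemma \ref{kos} applies to them. Put
$$X=\Spec\Gamma(Z_0,\OO)\subset\C^q,\qquad\X^i=\Spec\Gamma(\ZZ^i,\OO).$$
Then $X$ is Cohen--Macaulay of dimension $n$, and $X\setminus\{0\}\cong Z_0\setminus P$ is smooth.

The scheme $\ZZ^i$ is a local complete intersection. So $t-t_0$ is a non-zero-divisor on it for small $t_0$, and hence also on $\X^i$. Because $H^1(\ZZ^i,\OO)=0$, we have
$$\Gamma(\ZZ^i,\OO)/(t-t_0)=\Gamma(Z^i_{t_0},\OO).$$
Thus $\X^1$ and $\X^2$ are flat deformations of the same germ $(X,0)$, with fibres $\Spec\Gamma(Z^i_t,\OO)=\varphi(Z^i_t)$.

For $t\ne0$ the fibre of $\X^1$ is the smooth affine scheme $Z^1_t$. The fibre of $\X^2$ is the normal space obtained from the manifold $Z^2_t$ by contracting $P$. By Proposition \ref{cob}(1) its germ at the origin is $(Y,y)$. Statement (3) is Proposition \ref{cob}(2).
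\end{proof}

Notice that $Y$ need not be smoothable. Every isolated rational singularity, even a rigid one, occurs on a nearby fibre of a smoothable singularity. For our purposes the useful case is the opposite one, where $Y$ is smooth. For a small ball $B$ about $y$, put $\beta(f)=\delta(f^{-1}(B),B)$.

\begin{cor}\label{smooth}
If $Y$ is smooth, there is a Cohen--Macaulay isolated singularity with Milnor fibres $M,M'$ such that $\delta(M,M')=\beta(f)$.
\end{cor}

\begin{proof}
The second deformation is now a smoothing, with Milnor fibre $M'$ say. By (b) we have $\delta(F,M')=\beta(f)$, and $\delta(M,F)=0$.
\end{proof}

\section{Toric modifications of a smooth point}

By a \emph{toric modification} we mean a projective toric morphism $f\colon\tY\to\C^n$, with $\tY$ smooth, which is an isomorphism over $\C^n\setminus\{0\}$. We need to know that the classes $\beta(f)$ of these maps generate $I_{2n}$. The first step is to place a given centre of blowing up over the origin.

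\begin{lem}\label{place}
Let $C$ be a smooth projective toric variety of dimension $n-r$, with $r\ge1$. Let $E$ be a sum of $r$ line bundles on $C$ whose duals are ample. Then the total space $U$ of $E$ is an open toric subvariety of the source of a toric modification, and the zero section lies over the origin.
\end{lem}

\begin{proof}
The variety $U$ is smooth, quasi-projective and toric. By ampleness, the characters which are regular on $U$ span a cone of dimension $n$. Its interior contains a basis of the character lattice: extend a primitive interior vector to a basis, and add a large multiple of it to the other members. The corresponding characters $x_1,\dots,x_n$ vanish on the complement of the torus. They define a birational toric morphism $U\to\C^n$.

Choose Laurent monomials $z_0,\dots,z_p$ which generate an invertible sheaf on $U$ and define an immersion $U\to\PP^p$. After multiplying by a power of $x_1\cdots x_n$, we may assume they generate a proper ideal $\mathfrak a\subset\C[x]$. The zeros of $\mathfrak a\OO_U$ lie outside the torus. Hence $\mathfrak m^e\OO_U\subset\mathfrak a\OO_U$ for large $e$, where $\mathfrak m=(x_1,\dots,x_n)$. So the $z_i$ and the monomials of degree $e$ together still define an immersion $U\to\C^n\times\PP^{p'}$.

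The closure of its image is the blow-up of $\mathfrak a+\mathfrak m^e$. This is a toric variety which contains $U$ as an open set and is isomorphic to $\C^n$ away from the origin. Normalize it, and take a projective toric resolution which leaves the smooth locus unchanged \cite[Theorem 11.1.9]{CLS}.
\end{proof}

\begin{Prop}\label{gen}
The classes $\beta(f)$ of the toric modifications generate $I_{2n}$.
\end{Prop}

\begin{proof}
Let $R$ be the group they generate. Corollary \ref{smooth} and Proposition \ref{nec} give $R\subset I_{2n}$.

The ring $MU_*$ is generated by smooth projective toric varieties \cite{BR}, and these have Todd genus $1$. So $I_{2n}$ is generated by the classes $[Z]-[\PP^n]$ with $Z$ smooth, projective and toric. By weak factorization \cite{AKMW}, such a $Z$ is joined to $\PP^n$ by blow-ups and blow-downs with smooth centres. Blowing up a centre $C$ of dimension $d$, with normal bundle $E$ of rank $r=n-d$, changes the cobordism class by
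$$\gamma(C,E)=[\operatorname{Bl}_C\PP(E\oplus\OO)]-[\PP(E\oplus\OO)].$$
Here $\PP(E\oplus\OO)$ is the projective completion of $E$, and we have used (b). It remains to prove that $\gamma(C,E)\in R$.

Both terms are fibre bundles associated with $E$. So $\gamma$ is a homomorphism $MU_{2d}(BU(r))\to MU_{2n}$. The $MU_*$-module $MU_*(BU(r))$ is generated by products of $r$ projective spaces, carrying the sum of their tautological line bundles. We may therefore assume that $C$ is a smooth projective toric variety and $E$ is a sum of line bundles.

Let $H$ be ample on $C$ and put $\gamma_a=\gamma(C,E\otimes H^{-a})$. For large $a$, Lemma \ref{place} gives a toric modification $f$ containing $C$ with normal bundle $E\otimes H^{-a}$. Blowing up $C$ gives a second toric modification $f'$, and $\gamma_a=\beta(f')-\beta(f)\in R$. By integration along the fibres, each Chern number of $\gamma_a$ is a polynomial in $a$ of degree at most $d$. Hence
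$$\sum_{j=0}^{d+1}(-1)^j\binom{d+1}{j}\gamma_{a+j}=0\quad\text{in }MU_{2n}$$
for every $a$. Descending induction on $a$ gives $\gamma_0\in R$.
\end{proof}

\section{Realizing Chern numbers}

We can now prove our main result.

\begin{theorem}\label{main}
Let $n\ge2$. A class in $MU_{2n}$ is the difference $\delta(M,M')$ of two Milnor fibres of an isolated singularity if and only if its Todd genus is zero. Moreover, given $\alpha_1,\dots,\alpha_k\in I_{2n}$, there is a normal Cohen--Macaulay isolated singularity of dimension $n$ with Milnor fibres $M_0,\dots,M_k$ such that
$$\delta(M_j,M_0)=\alpha_j\qquad(1\le j\le k).$$
\end{theorem}

\begin{proof}
The condition is necessary by Proposition \ref{nec}. By Corollary \ref{smooth} and Proposition \ref{gen}, the differences coming from Cohen--Macaulay singularities generate $I_{2n}$. Now apply Proposition \ref{comb}.
\end{proof}

To reach Gorenstein singularities we take anticanonical divisors. Let $\partial\colon MU_{2n+2}\to\SU_{2n}$ be the Conner--Floyd operator. It sends a manifold to the zero set of a transverse section of the determinant of its tangent bundle.

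\begin{Prop}\label{anti}
For every $x\in I_{2n+2}$ there is a Gorenstein isolated singularity of dimension $n$ with Milnor fibres $D_1,D_2$ such that $\delta(D_1,D_2)=\partial x$.
\end{Prop}

\begin{proof}
By Theorem \ref{main} there is a Cohen--Macaulay isolated singularity $X$ of dimension $n+1$, with smoothings $\X_1,\X_2$, whose Milnor fibres satisfy $\delta(M_1,M_2)=x$. The spaces $\X_i$ are Cohen--Macaulay and smooth off the origin, and $K_{\X_i}/tK_{\X_i}=K_X$. The restriction maps
$$\Hom(K_{\X_i},\OO_{\X_i})\to\Hom(K_X,\OO_X)$$
have cokernels of finite length. Let $H$ be the intersection of their images, multiplied by the maximal ideal. Then $H$ generates the anticanonical bundle of $X\setminus\{0\}$. So a general linear combination $\sigma$ of its generators has smooth zero scheme there.

The map $\sigma\colon K_X\to\OO_X$ is injective and its image is a proper ideal. An ideal isomorphic to the canonical module defines a Gorenstein subspace $D$ of codimension one \cite[Proposition 3.3.18]{BH}. Thus $D$ is a Gorenstein isolated singularity of dimension $n$.

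Lift $\sigma$ to $\sigma_i\colon K_{\X_i}\to\OO_{\X_i}$. Adding $t$ times a general homomorphism, we may assume that its zero scheme $\mathcal D_i$ is smooth where $t\neq0$. Since $\sigma_i$ is injective modulo $t$, the space $\mathcal D_i$ is a flat deformation of $D$. By the curve selection lemma, $t$ has no critical point near the origin on $\mathcal D_i\setminus D$. So $\mathcal D_i$ is a smoothing. Its Milnor fibre $D_i\subset M_i$ is the zero set of a transverse section of $\det TM_i$. On the boundary both sections are small deformations of $\sigma$. They therefore glue, and $\delta(D_1,D_2)=\partial x$.
\end{proof}

We need two consequences of the work of Conner and Floyd \cite{CF} (see also the introduction to \cite{CLP}). If $4\nmid n$ then $\SU_{2n}=\partial MU_{2n+2}$. For $n=4$, the subgroup $\partial MU_{10}$ has index at most $2$ in $\SU_8$.

\begin{theorem}\label{gor}
Let $G_{2n}$ be the set of differences $\delta(M,M')$ of Milnor fibres of Gorenstein isolated singularities of dimension $n$. Then $G_{2n}$ is a group, and
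$$2\,(\SU_{2n}\cap I_{2n})\subset G_{2n}\subset\SU_{2n}\cap I_{2n}.$$
If $n=4$ or $4\nmid n$, then $G_{2n}=\SU_{2n}\cap I_{2n}$. Any finite subset of $G_{2n}$ is realized, as in Theorem \ref{main}, by a single Gorenstein singularity.
\end{theorem}

\begin{proof}
Proposition \ref{comb} gives the group property and the last assertion. Proposition \ref{nec} gives the upper bound. We claim that
\begin{equation}\label{low}
\partial MU_{2n+2}\cap I_{2n}\subset G_{2n}.
\end{equation}
The Todd genus of $\partial x$ is the value of $(1-e^{-c_1})\td$ on $x$, and $e^{-c_1}\td$ is the Todd class of the cotangent bundle. Hence
\begin{equation}\label{tdd}
\Td(\partial x)=(1+(-1)^n)\Td(x).
\end{equation}
Suppose $\partial x\in I_{2n}$. If $n$ is even then $x\in I_{2n+2}$, and Proposition \ref{anti} applies. If $n$ is odd, let $e=9[\PP^1\times\PP^1]-8[\PP^2]$. This class has $\Td=1$ and $c_1^2=0$. So all Chern numbers divisible by $c_1$ vanish on the powers of $e$, and $\partial$ kills these powers. Replacing $x$ by $x-\Td(x)\,e^{(n+1)/2}$, we can again apply Proposition \ref{anti}. This proves \eqref{low}.

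If $\alpha\in\SU_{2n}$ then $2\alpha=\partial([\PP^1]\alpha)$, which gives the lower bound. For $4\nmid n$ the equality follows directly from \eqref{low}. For $n=4$, the Todd genus is even on $\partial MU_{10}$ by \eqref{tdd}. The Hilbert scheme of two points on a K3 surface is an $SU$-manifold of Todd genus $3$. So $\partial MU_{10}$ is exactly the subgroup of $\SU_8$ on which $\Td$ is even, and it contains $\SU_8\cap I_8$.
\end{proof}

We return to collections of $1$-forms. Let $c=\sum a_{\mathbf k}c_{\mathbf k}$ be a rational combination of Chern monomials of degree $n$. Call $c$ \emph{intrinsic} for a singularity if $\sum a_{\mathbf k}\ind_M(\omega_{\mathbf k})$ is the same for all its Milnor fibres $M$. Here $\omega_{\mathbf k}$ is a collection of type $\mathbf k$. By \eqref{ind} the choice of the collections does not matter.

\begin{cor}\label{index}
\begin{enumerate}
\item The combination $c$ is intrinsic for all isolated singularities, or equivalently for all Cohen--Macaulay ones, if and only if it is a multiple of the Todd polynomial $\td_n$.
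\item It is intrinsic for all Gorenstein isolated singularities if and only if it is a multiple of $\td_n$ modulo $c_1$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{ind} and the two theorems, we need the annihilators of $I_{2n}$ and of $\SU_{2n}\cap I_{2n}$. The first is spanned by $\td_n$. Since $MSU_*\otimes\mathbb Q=H_*(BSU;\mathbb Q)$, the annihilator of $\SU_{2n}$ consists of the polynomials divisible by $c_1$. The annihilator of the intersection is the sum of these two spaces.
\end{proof}

In low dimensions this reads as follows. For surfaces we recover the invariance of $c_1^2+c_2$, and of both numbers in the Gorenstein case. For threefolds $\td_3=c_1c_2/24$. So the index of type $(1,2)$ extends to all smoothable isolated singularities, while those of types $(3)$ and $(1,1,1)$ do not. For Gorenstein fourfolds the only invariant modulo $c_1$ is $3c_2^2-c_4$.

The number $c_n(\delta(M,M'))$ is $\chi(M)-\chi(M')$. It is intrinsic for all Gorenstein singularities only when $n=2$, so Laufer's formula for the Milnor number is special to surfaces. We have just seen this for $n=4$. For the other $n\ge3$, a product of one or two quintic threefolds with K3 surfaces has $c_1=0$, $\Td=0$ and $c_n\neq0$.

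Pinkham's singularity is a cone, and its smoothings come from two surfaces with a common hyperplane section. We next show that cones already suffice for Corollary \ref{index}(1).

\begin{theorem}\label{hyp}
A rational combination of Chern numbers of degree $n\ge2$ is a multiple of $\chi(\OO)$ if and only if it takes the same value on any two smooth arithmetically Cohen--Macaulay $n$-folds in a projective space that have a common smooth hyperplane section.
\end{theorem}

\begin{proof}
The Hilbert function of such an $n$-fold is determined by that of a hyperplane section, so $\chi(\OO)$ has the stated property. For the converse, let $f$ be a toric modification. By Proposition \ref{gen} it suffices to find two such $n$-folds whose classes differ by a non-zero multiple of $\beta(f)$.

We first make the setup of section three homogeneous. The scalar action of $\C^*$ on $\C^n$ lifts to $\tY$, and we take $g$ equivariant. Combine the induced action on $\W$ with a scaling of $A$, so that all weights on $\C^n\times\End(\C^{m+1})$ are positive. We may then take $\varphi$ equivariant, with positive weights on $\C^q$, and $\Sigma$ invariant. Twisting the action on $\Omega$ by a character, we may assume that $\Sigma$ and $\tau$ have positive weights.

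Now treat $s\in\Sigma$ as a variable. Let $\T^1,\T^2\subset\C^q\times\Sigma\times\C$ be the images under $(\varphi,s,t)$ of
$$\{s(w)=0\}\subset\W\times\Sigma\qquad\text{and}\qquad\{s(w)+t\tau(w)=0\}\subset W_0\times\Sigma\times\C,$$
where $t=u$ in the first case. By Lemma \ref{kos} they are Cohen--Macaulay of codimension $q-n$. As in the proof of Theorem \ref{constr}, they have the same fibre over $t=0$. They are smooth over $\C$ outside $\{0\}\times\Sigma\times\C$, because $\Sigma$ generates $\Omega$ off $P$. Each $\T^i$ is weighted homogeneous, with $t$ of some weight $e_i>0$.

Choose a map $\Phi=(\Phi',\Phi'')\colon\C^{q+1}\to\C^q\times\Sigma$ whose components are general forms, of degrees equal to the corresponding weights. Put
$$V^i_t=\{x\in\PP^q:(\Phi(x),\,t\,x_0^{e_i})\in\T^i\}.$$
Every component of this scheme has dimension at least $n$. The scheme $V^i_0$ does not depend on $i$. The section $V=V^i_t\cap\{x_0=0\}$ depends on neither $i$ nor $t$.

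The $q$ forms $\Phi'$ have $d>0$ common zeros in $\PP^q$, all simple and none on $x_0=0$. For each $x\ne0$ the linear map $\Phi\mapsto\Phi(x)$ is onto. Bertini's theorem therefore shows that $V$ is smooth of dimension $n-1$, so $V^i_t$ is smooth of dimension $n$ along $V$. On $x_0\neq0$ and away from the $d$ points, it shows that $V^i_0$ and the total space of the family are smooth of the expected dimension. By generic smoothness, $V^i_t$ is smooth of dimension $n$ away from the $d$ points for all small $t$. Its affine cone is the preimage of $\T^i$ under a map of affine spaces, and has the same codimension. So this cone is Cohen--Macaulay. For the same reason the families $V^i_t$ are flat, hence smooth away from the $d$ points.

Near one of these points, set $x_0=1$ and use $z=\Phi'$ as local coordinates. Write $\Phi''=\psi(z)$. Then $s(w)=\psi(\varphi(w))(w)$ is a holomorphic section of $\J^2\Omega$ near $P$. The map $\varphi$ identifies its zero schemes $Z^i_t\setminus P$ with $V^i_t\setminus\{z=0\}$, so $s$ is admissible. Let $t\ne0$ be small. Then $V^1_t$ misses the point $z=0$. The scheme $V^2_t$ is normal there, and is obtained from $Z^2_t$ by contracting $P$. It is smooth by Proposition \ref{cob}(1). Finally, Proposition \ref{cob}(2) and (b) give
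$$[V^1_t]-[V^2_t]=d\,\beta(f).\qedhere$$
\end{proof}

The simplest case of the construction can be written down directly.

\begin{exa}
Let $f$ be the blow-up of the origin of $\C^n$ and let $g$ be the projection to $\PP^{n-1}$. Then \eqref{van} holds, and $\varphi(\W)$ is the cone over the Segre variety $\PP^{n-1}\times\PP^n$. For $\Sigma$ we may take the sections which are quadratic on this cone. So $X$ is the cone over the zero locus of a general section of
$$\OO(1,1)\oplus\Omega^1_{\PP^{n-1}}(2,2)\quad\text{on}\quad\PP^{n-1}\times\PP^n.$$
It has two Milnor fibres with $\delta(M,M')=[\operatorname{Bl}_p\PP^n]-[\PP^n]$. In particular $\chi(M)-\chi(M')=n-1$. For $n=2$ the zero locus is the rational normal quartic, and we recover Pinkham's example.
\end{exa}

Two questions remain. We do not know whether the factor $2$ in Theorem \ref{gor} is needed for $n=8,12,16,\dots$; anticanonical divisors only give classes in the image of $\partial$. We have also made no attempt to keep our singularities rational or log canonical, and for those classes there may be more intrinsic Chern numbers.

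\end{document}
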